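\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb{Z}}}
\def\mM{{\bf M}}
\def\mX{{\bf X}}
\def\mh{{\bf h}}
\def\ess{\mathrm{ess}}
\def\Dir{\mathrm{D}}
\def\Neu{\mathrm{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\Large\bf Counting eigenvalues on manifolds with cusps\\[1mm]
by dyadic rescaling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm

\begin{abstract}
Let $\mM$ be a complete $n$-dimensional manifold of finite volume whose ends are cusps with metric $y^{-2\delta}(h+dy^2)$. Morame and Truc proved a Weyl formula with remainder for magnetic Laplacians on $\mM$, and an upper bound for the number of embedded eigenvalues of the Laplace--Beltrami operator. We obtain both results from one scaling argument, which compares every dyadic piece of a cusp with a single compact manifold. The argument also improves the remainders: the logarithm disappears unless $\delta=1/(n-1)$, and the two results hold with the same error term.
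\end{abstract}

\section{Introduction}

Let $\mM$ be a smooth, connected, complete Riemannian manifold of dimension $n\geq2$, covered by a relatively compact open set $\mM_0$ and by disjoint cusps $\mM_1,\dots,\mM_J$, $J\geq 1$. The cusp $\mM_j$ is isometric to $\mX_j\times\,]a_j^2,+\infty[$ with the metric
\begin{equation}\label{metric}
y^{-2\delta_j}(\mh_j+dy^2),\qquad 1/n<\delta_j\leq1,
\end{equation}
where $(\mX_j,\mh_j)$ is closed and connected. We put $\delta=\min_j\delta_j$.

Let $A$ be a smooth real one-form on $\mM$ such that, for $1\leq j\leq J$,
\begin{equation}\label{hyp1}
A=A_j\ \hbox{ on }\mM_j,\qquad A_j\hbox{ a one-form on }\mX_j.
\end{equation}
The magnetic Laplacian $-\Delta_A=(i\,d+A)^\star(i\,d+A)$ is essentially self-adjoint on $C_0^\infty(\mM)$, see \cite{Shu}. Its spectrum is known to be discrete \cite{Go-Mo} when, for every $j$,
\begin{equation}\label{hyp2}
dA_j\neq0,\quad\hbox{or}\quad\int_\gamma A_j\notin2\pi\Z\ \hbox{ for some closed curve }\gamma\subset\mX_j.
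\end{equation}

We write $N(\lambda,-\Delta_A)$ for the number of eigenvalues smaller than $\lambda$, with multiplicity, and $|\cdot|$ for the Riemannian volume. We set $c_d=(2\pi)^{-d}\omega_d$, where $\omega_d$ is the volume of the Euclidean unit ball in dimension $d$, and
\begin{equation}\label{defr}
r(\lambda)=\begin{cases}
\lambda^{(n-1)/2}&\hbox{if }\ \delta>1/(n-1),\\
\lambda^{(n-1)/2}\ln\lambda&\hbox{if }\ \delta=1/(n-1),\\
\lambda^{1/(2\delta)}&\hbox{if }\ \delta<1/(n-1).
\end{cases}
\end{equation}

\begin{theorem}\label{ThWeyl}
If (\ref{hyp1}) and (\ref{hyp2}) hold, then $-\Delta_A$ has compact resolvent and
$$
N(\lambda,-\Delta_A)=c_n|\mM|\,\lambda^{n/2}+O(r(\lambda)),\qquad\lambda\to+\infty.
$$
\end{theorem}

The leading term is due to Gol\'enia and Moroianu \cite{Go-Mo}. The formula with remainder is due to Morame and Truc, first for hyperbolic surfaces \cite{Mo-Tr1} and then in the present setting \cite[Theorem 1.2]{Mo-Tr2}. Their remainder is (\ref{defr}) with an additional factor $\ln\lambda$ when $\delta>1/(n-1)$.

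The essential spectrum of $-\Delta=-\Delta_0$ is a half-line \cite{Don2}, which may contain eigenvalues. As in \cite{Mo-Tr2}, $N_\ess(\lambda,-\Delta)$ counts, with multiplicity, all the eigenvalues of $-\Delta$ smaller than $\lambda$, whether embedded or not.

\begin{theorem}\label{ThEmb}
There is a constant $C_\mM$ such that, for large $\lambda$,
$$
N_\ess(\lambda,-\Delta)\leq c_n|\mM|\,\lambda^{n/2}+C_\mM\,r(\lambda).
$$
\end{theorem}

This contains \cite[Theorem 1.3]{Mo-Tr2}, where the error term is $\lambda^{(n-1)/2}\ln\lambda$ for $\delta\geq2/n$ and $\lambda^{(n+1-n\delta)/2}$ for $\delta<2/n$. Indeed $2/n\geq1/(n-1)$; and if $\delta<2/n$, then $n+1-n\delta$ exceeds $n-1$, and it exceeds $1/\delta$ by $(n\delta-1)(1-\delta)/\delta>0$.

For hyperbolic cusps, precise Weyl formulas are known for the eigenvalue count corrected by the scattering phase, with no logarithmic loss when $n\geq3$. They rest on scattering theory; see Parnovski \cite{Par}, Christiansen \cite{Chr} and Bonthonneau \cite{Bon}. Semiclassical Weyl laws without remainder on conformally cusp manifolds are given by Ponge \cite{Pon}.

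The proof in \cite{Mo-Tr2} reduces a cusp to Schr\"odinger operators on a half-line. It counts the eigenvalues of each of them by Titchmarsh's method, with an analysis near the turning point, and then sums and evaluates the phase integrals. For the embedded eigenvalues, it repeats this analysis for a magnetic potential $\lambda^{-\rho}A$, which is chosen by means of perturbation theory.

None of these steps is needed here. We cut a cusp into slabs $R\leq y\leq2R$. After the substitution $y=Rs$ and a change of the spectral parameter, such a slab differs from the slab $1\leq y\leq2$ only in that the eigenvalues of the cross-section are multiplied by $R^2$. By Weyl's law on the cross-section, this multiplies the counting function by $R^{1-n}$, up to a controlled error. The one-dimensional eigenvalues are the same for the two slabs, so we never have to locate them. Summing a geometric series then gives the three cases of (\ref{defr}).

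This comparison (Lemma \ref{LemSlab}) is, to our knowledge, the new point; the other tools are classical. Bracketing and separation of variables are used in \cite{Mo-Tr1,Mo-Tr2}. Dyadic bracketing goes back to Courant \cite{Cou}, and bracketing with a cut depending on $\lambda$ appears for instance in \cite{CPR}. Counting embedded eigenvalues by means of functions with zero mean in the cusps is the idea behind the pseudo-Laplacian of Lax--Phillips \cite{La-Ph} and Colin de Verdi\`ere \cite{Col}; see also Donnelly \cite{Don1}.

\section{Proofs}

For a Riemannian manifold $\Omega$ carrying a real one-form $A$, put
$$
q_\Omega(u)=\int_\Omega|i\,du+uA|^2,\qquad\|u\|_\Omega^2=\int_\Omega|u|^2.
$$
When $\Omega$ is compact, $N^Z(\lambda,\Omega)$ denotes the number of eigenvalues smaller than $\lambda$ of $q_\Omega$, on $H^1_0(\Omega)$ if $Z=\Dir$ and on $H^1(\Omega)$ if $Z=\Neu$. Equivalently, it is the largest dimension of a subspace on which $q_\Omega-\lambda\|\cdot\|^2_\Omega$ is negative definite. We omit $Z$ if $\Omega$ is closed.

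The only asymptotic result we quote is the classical Weyl law on a compact manifold.

\begin{theorem}\label{ThCpt}
Let $\Omega$ be a smooth compact Riemannian manifold of dimension $d\geq1$, with smooth or empty boundary, and let $A$ be a smooth real one-form on $\Omega$. There is a constant $C$ such that
$$
\bigl|N^Z(\lambda,\Omega)-c_d|\Omega|\lambda^{d/2}\bigr|\leq C(1+\lambda)^{(d-1)/2},\qquad\lambda\geq0,\quad Z=\Dir,\Neu.
$$
\end{theorem}

For $A=0$, see \cite{Hor} in the closed case, and \cite{See} and \cite[Section 1.2]{Sa-Va} in the presence of a boundary. The general case follows: since $|q_\Omega(u)^{1/2}-\|du\|_\Omega|\leq\sup|A|\,\|u\|_\Omega$, the min-max principle shows that $A$ moves the square root of each eigenvalue by at most $\sup|A|$.

This theorem is also an input of \cite{Mo-Tr2}. We apply it to $2J+1$ fixed manifolds only, so no uniformity with respect to $\Omega$ is required. Below, $C$ denotes constants independent of $\lambda$ and $R$.

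\subsection{Dyadic decomposition of the cusps}

In this subsection we assume only (\ref{hyp1}), so $A=0$ is allowed. Let $\mu>0$ be the smallest positive number which is an eigenvalue of one of the forms $q_{\mX_j}$, where $\mX_j$ carries $\mh_j$ and $A_j$.

For $R\geq1$, let $S_{j,R}$ be the slab $\mX_j\times[R,2R]$ with the metric (\ref{metric}) and the one-form $A_j$. This makes sense whether or not the slab lies in $\mM$. Its volume is $|S_{j,R}|=R^{1-n\delta_j}|S_{j,1}|$. On any part $\Omega=\mX_j\times I$ of a cusp or of a slab,
\begin{equation}\label{form}
q_\Omega(u)-\lambda\|u\|_\Omega^2=\int_I\Bigl(\|\partial_yu\|^2_{\mX_j}+q_{\mX_j}(u)-\lambda y^{-2\delta_j}\|u\|^2_{\mX_j}\Bigr)\,y^{(2-n)\delta_j}\,dy.
\end{equation}

\begin{lemma}\label{LemSlab}
If $\lambda\geq1$, $R\geq1$ and $\mu R^{2\delta_j}\leq\lambda$, then for $Z=\Dir,\Neu$
$$
\bigl|N^Z(\lambda,S_{j,R})-c_n|S_{j,R}|\lambda^{n/2}\bigr|\leq C\lambda^{(n-1)/2}R^{1-(n-1)\delta_j}.
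$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{LemSlab}.}
We drop the index $j$ from $\mX_j$ and $S_{j,R}$. Put $\Lambda=\lambda R^{2-2\delta_j}$, so that $\Lambda\geq1$ and $\Lambda/R^2\geq\mu$. Up to a positive factor, the substitution $y=Rs$ turns the form (\ref{form}) on $S_R$ into
\begin{equation}\label{scaled}
\int_1^2\Bigl(\|\partial_su\|^2_\mX+R^2q_\mX(u)-\Lambda s^{-2\delta_j}\|u\|_\mX^2\Bigr)\,p(s)\,ds,\qquad p(s)=s^{(2-n)\delta_j}.
\end{equation}
Let $-\nu_1,\dots,-\nu_m$ be the negative eigenvalues, in $L^2([1,2],p\,ds)$ and with the boundary condition $Z$, of the form
$$
\int_1^2\bigl(|f'|^2-\Lambda s^{-2\delta_j}|f|^2\bigr)\,p\,ds.
$$
Clearly $\nu_k\leq\Lambda$. Where this form is negative we have $\int_1^2|f'|^2<C\Lambda\int_1^2|f|^2$. Comparison with the Neumann eigenvalues $0,\pi^2,4\pi^2,\dots$ of $[1,2]$ therefore gives $m\leq C\Lambda^{1/2}$.

The variables separate in $L^2(\mX\times[1,2],p\,dx\,ds)$. The negative eigenvalues of (\ref{scaled}) are thus the negative numbers of the form $R^2\sigma-\nu_k$, where $\sigma$ runs over the eigenvalues of $q_\mX$. The same reasoning applies to the pair $(\Lambda,1)$ in place of $(\lambda,R)$, {\it with the same numbers} $\nu_k$. Hence
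\begin{equation}\label{twosums}
N^Z(\lambda,S_R)=\sum_{k=1}^mN(\nu_k/R^2,\mX),\qquad N^Z(\Lambda,S_1)=\sum_{k=1}^mN(\nu_k,\mX).
\end{equation}
Apply Theorem \ref{ThCpt} on $\mX$ at the levels $\nu_k/R^2$ and $\nu_k$. The leading terms cancel in the following difference:
\begin{align*}
\bigl|N(\nu_k/R^2,\mX)-R^{1-n}N(\nu_k,\mX)\bigr|
&\leq C(1+\Lambda/R^2)^{\frac{n-2}2}+CR^{1-n}(1+\Lambda)^{\frac{n-2}2}\\
&\leq CR^{2-n}\Lambda^{\frac{n-2}2}.
\end{align*}
Summing over $k$, and then applying Theorem \ref{ThCpt} on $S_1$, we get
\begin{align*}
N^Z(\lambda,S_R)&=R^{1-n}N^Z(\Lambda,S_1)+O\bigl(R^{2-n}\Lambda^{(n-1)/2}\bigr)\\
&=c_nR^{1-n}|S_1|\Lambda^{n/2}+O\bigl(R^{2-n}\Lambda^{(n-1)/2}\bigr).
\end{align*}
Finally, $R^{1-n}|S_1|\Lambda^{n/2}=|S_R|\lambda^{n/2}$ and $R^{2-n}\Lambda^{(n-1)/2}=\lambda^{(n-1)/2}R^{1-(n-1)\delta_j}$. $\square$

\medskip

Fix $a>\max(1,a_1^2,\dots,a_J^2)$. Removing the region $y>a$ from each cusp leaves a compact manifold $K$ with smooth boundary. Given $\lambda>0$, let $Y_j$ be the first of the numbers $a,2a,4a,\dots$ for which $\mu Y_j^{2\delta_j}\geq\lambda$. Up to boundaries, $\mM$ is the disjoint union of
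\begin{itemize}
\item finitely many {\it compact pieces}, namely $K$ and the slabs $S_{j,R}$ with $R=2^ka<Y_j$, $k\geq0$;
\item the {\it tails} $T_j=\mX_j\times\,]Y_j,+\infty[$.
\end{itemize}
Let $\Sigma^Z(\lambda)$ be the sum of $N^Z(\lambda,\Omega)$ over the compact pieces $\Omega$. It is finite for every $\lambda>0$.

\begin{lemma}\label{LemSum}
For $Z=\Dir,\Neu$, we have $\Sigma^Z(\lambda)=c_n|\mM|\lambda^{n/2}+O(r(\lambda))$ as $\lambda\to+\infty$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{LemSum}.}
The tails have volume $|T_j|=CY_j^{1-n\delta_j}$, and $Y_j\geq(\lambda/\mu)^{1/(2\delta_j)}$. So $\lambda^{n/2}|T_j|\leq C\lambda^{1/(2\delta_j)}$. Use Theorem \ref{ThCpt} on $K$ and Lemma \ref{LemSlab} on the slabs. Since $\delta_j\geq\delta$, we obtain
$$
\bigl|\Sigma^Z(\lambda)-c_n|\mM|\lambda^{n/2}\bigr|\leq C\lambda^{1/(2\delta)}+C\lambda^{(n-1)/2}\sum_{R=2^ka\,\leq\,C\lambda^{1/(2\delta)}}R^{1-(n-1)\delta}.
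$$
The geometric sum is $O(1)$ if $(n-1)\delta>1$, it is $O(\ln\lambda)$ if $(n-1)\delta=1$, and it is $O(\lambda^{1/(2\delta)-(n-1)/2})$ if $(n-1)\delta<1$. In each case the right-hand side is $O(r(\lambda))$. $\square$

\begin{lemma}\label{LemBr}
Let $\lambda>0$, and let $V$ be a finite-dimensional subspace of the form domain of $-\Delta_A$ on which $q_\mM-\lambda\|\cdot\|_\mM^2$ is negative definite. If
\begin{equation}\label{tail}
q_{T_j}(u)\geq\lambda\|u\|^2_{T_j}
\end{equation}
for all $u\in V$ and all $j$, then $\dim V\leq\Sigma^\Neu(\lambda)$. Moreover, (\ref{tail}) holds whenever $u(\cdot,y)$ is orthogonal to the kernel of $q_{\mX_j}$ for almost all $y>Y_j$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{LemBr}.}
Suppose $\dim V>\Sigma^\Neu(\lambda)$. Then some nonzero $u\in V$ is orthogonal, on each compact piece $\Omega$, to all the Neumann eigenfunctions with eigenvalue smaller than $\lambda$. Thus $q_\Omega(u)\geq\lambda\|u\|_\Omega^2$ on each piece. Adding these inequalities to (\ref{tail}) gives $q_\mM(u)\geq\lambda\|u\|^2_\mM$, a contradiction.

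The last assertion follows from (\ref{form}), because then $q_{\mX_j}(u)\geq\mu\|u\|_{\mX_j}^2$, and $\mu\geq\lambda y^{-2\delta_j}$ on $T_j$. $\square$

\subsection{Proof of Theorem \ref{ThWeyl}}

Under (\ref{hyp2}) the kernel of $q_{\mX_j}$ is trivial. Indeed, if $i\,dv+vA_j=0$ and $v\neq0$, then $|v|$ is constant and $A_j=-i\,dv/v$ is closed with periods in $2\pi\Z$.

Hence (\ref{tail}) holds on the whole form domain. By Lemma \ref{LemBr} and the min-max principle, the spectral projection of $-\Delta_A$ on $]-\infty,\lambda[$ has rank at most $\Sigma^\Neu(\lambda)$. In particular the resolvent is compact. In the other direction, the Dirichlet eigenfunctions of the compact pieces, extended by zero, are test functions on $\mM$. Therefore
$$
\Sigma^\Dir(\lambda)\leq N(\lambda,-\Delta_A)\leq\Sigma^\Neu(\lambda),
$$
and Lemma \ref{LemSum} completes the proof. $\square$

\subsection{Proof of Theorem \ref{ThEmb}}

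Now $A=0$, and the kernel of $q_{\mX_j}$ consists of the constants. Write $u_j(y)$ for the mean of $u(\cdot,y)$ over $\mX_j$, and put $b=(n-1)^2/4$. The next fact is standard, and is used without proof in \cite{Mo-Tr2}. We include the usual energy argument.

\begin{lemma}\label{LemMean}
Let $u$ be an $L^2$ eigenfunction of $-\Delta$ with eigenvalue $E>0$. If $\delta_j<1$ or $E\geq b$, then $u_j=0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{LemMean}.}
We may take $u$ real. Averaging the equation over $\mX_j$ gives $-y^{n\delta_j}(y^{(2-n)\delta_j}u_j')'=Eu_j$. Let $dt=y^{-\delta_j}dy$, so that $t\to+\infty$ with $y$. With $\alpha=(n-1)\delta_j/2$ and $g=y^{-\alpha}u_j$, the equation becomes
$$
-g_{tt}+Wg=Eg,\qquad W=\alpha(\alpha+1-\delta_j)\,y^{2\delta_j-2}.
$$
The function $W$ decreases to $0$ if $\delta_j<1$, and equals $b$ if $\delta_j=1$. Since $u$ and $du$ are square integrable, $g$ and $g_t$ belong to $L^2(dt)$.

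Thus $G=g_t^2+(E-W)g^2$ is integrable on a half-line. It is also nondecreasing, because $G_t=-W_t\,g^2$. Hence $G\leq0$. For large $t$ we have $W\leq E$, so $g_t=0$ there, and then $g=0$ there since $g\in L^2$. By uniqueness for the differential equation, $g$ vanishes identically. $\square$

\medskip

Let $V$ be spanned by finitely many eigenfunctions with eigenvalues in $[b,\lambda[$. By Lemma \ref{LemMean}, every $u\in V$ has zero mean in every cusp. Lemma \ref{LemBr} gives $\dim V\leq\Sigma^\Neu(\lambda)$.

It remains to see that only finitely many eigenvalues lie below $b$. The eigenvalue $0$ is simple. Let $V$ be spanned by finitely many eigenfunctions with eigenvalues in $]0,b[$, and take the decomposition of $\mM$ corresponding to $\lambda=b$. The conditions $u_j(Y_j)=0$, $1\leq j\leq J$, define a subspace $V'\subset V$ of codimension at most $J$. We check (\ref{tail}) with $\lambda=b$ for $u\in V'$.

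The splitting $u=u_j+(u-u_j)$ is orthogonal for both $q_{T_j}$ and $\|\cdot\|_{T_j}$. The second term satisfies (\ref{tail}) by Lemma \ref{LemBr}. The first term vanishes if $\delta_j<1$, by Lemma \ref{LemMean}. If $\delta_j=1$, it satisfies (\ref{tail}) by Hardy's inequality \cite[Theorem 330]{HLP}:
$$
\int_{Y}^{\infty}|f'|^2\,y^{2-n}\,dy\ \geq\ \frac{(n-1)^2}{4}\int_{Y}^{\infty}|f|^2\,y^{-n}\,dy\qquad\hbox{when }f(Y)=0.
$$
So Lemma \ref{LemBr} applies to $V'$, and $\dim V\leq J+\Sigma^\Neu(b)$. Altogether,
$$
N_\ess(\lambda,-\Delta)\leq\Sigma^\Neu(\lambda)+\Sigma^\Neu(b)+J+1,
$$
and the theorem follows from Lemma \ref{LemSum}. $\square$

\end{document}
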